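# Ultra log-concavity for all delta-matroids and multimatroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Larson conjectured three log-concavity inequalities for the numbers of independent sets of a delta-matroid. He proved one of the two weaker ones for delta-matroids that have an enveloping matroid. We prove the strongest inequality for every delta-matroid, and more generally for every multimatroid, and we determine all cases of equality. The proof gives a characterization of delta-matroids by Lorentzian polynomials. It also removes the enveloping hypothesis for one of the two polynomials in a conjecture of Eur, Fink, Larson and Spink.

## 1. Introduction

### 1.1 The conjecture and previous results

A subset of $[n,\bar n]=\{1,\dots,n,\bar1,\dots,\bar n\}$ is *admissible* if it contains no pair $\{i,\bar i\}$. A *delta-matroid* $D$ is a nonempty family $\mathcal F$ of admissible sets of size $n$, called *feasible sets*, with the following exchange property.

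> For $B,B'\in\mathcal F$ and $a\in B'\setminus B$, there is $b\in B'\setminus B$, possibly equal to $a$, such that $B\,\triangle\,\{a,\bar a,b,\bar b\}\in\mathcal F$.

This is equivalent to the polytopal definition in [Lar]; see [BGW, Chapter 4]. A set is *independent* if it lies in a feasible set. Let $a_k$ be the number of independent sets of size $k$. Larson [Lar, Conjecture 1.5] conjectured that, for $1\le k\le n-1$,

$$a_k^2\ge \frac{n-k+1}{n-k}\,a_{k-1}a_{k+1},\tag{1}$$

$$a_k^2\ge \frac{2n-k+1}{2n-k}\cdot\frac{k+1}{k}\,a_{k-1}a_{k+1},\tag{2}$$

$$a_k^2\ge \frac{n-k+1}{n-k}\cdot\frac{k+1}{k}\,a_{k-1}a_{k+1}.\tag{3}$$

Inequality (3) implies the other two. It says that $(a_k)$ is *ultra log-concave of order $n$*, meaning that $a_k/\binom nk$ is log-concave.

The best previous results I know of are the following.

* Eur, Fink, Larson and Spink [EFLS] proved (1) when $D$ has an enveloping matroid.
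* Larson [Lar, Theorem 1.6] proved (2) under the same hypothesis. His proof needs only a sheltering matroid, that is, a matroid on $[n,\bar n]$ whose admissible independent sets are those of $D$. For a shelterable multimatroid on a set $E$, it gives ultra log-concavity of order $|E|$. Some delta-matroids have no enveloping matroid [EFLS, Example 6.11].
* For the delta-matroid formed from the independent sets of a matroid, (3) follows from the strong Mason inequality [ALOV, BH], as noted in [Lar].
* Schweitzer [Sch, Corollary 1] proved ultra log-concavity of order $|E|$ for the common independent sets of two matroids on $E$. His Corollary 3, applied to $M$ and $M^*$, gives (3) for the delta-matroid formed from the bases of $M$.

To my knowledge, even ordinary log-concavity was open for general delta-matroids, and (3) was open for realizable ones.

### 1.2 New results

Let $E=E_1\sqcup\dots\sqcup E_n$ be a finite set partitioned into nonempty *classes*. A *partial transversal* meets each class at most once, and a *transversal* meets each class exactly once. For a partial transversal $S$, put $\underline S=\{i:S\cap E_i\neq\emptyset\}$.

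**Definition.** A family $\Delta$ of partial transversals is *transversally matroidal* if, for every transversal $\tau$, the members of $\Delta$ contained in $\tau$ are the independent sets of a matroid $M_\tau$ on $\tau$.

We call the members of $\Delta$ independent, and write $a_k$ for the number of them of size $k$. An element $a$ is a *loop* if $\{a\}\notin\Delta$. The rank $r(S)$ of a partial transversal $S$ is the largest size of an independent subset of $S$. Its nullity is $\nu(S)=|S|-r(S)$. Put
$$U_\Delta(u,v)=\sum_S u^{n-|S|}v^{\nu(S)}.$$
Unrestricted sums over $S$ run over all partial transversals, and $0^0=1$.

There are three main examples.

* **Delta-matroids**, with $E_i=\{i,\bar i\}$. Here $r(S)=\max_{B\in\mathcal F}|S\cap B|$, which is $(g_D(S)+|S|)/2$ in the notation of [Lar]. This is a matroid rank function on every transversal [Lar, Proposition 2.8]. The polynomial $U_\Delta$ is the $U$-polynomial $U_D$ of [EFLS, Lar].
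* **Multimatroids** [Bou]. Their rank axioms include the matroid rank axioms on every transversal.
* **Rainbow independent sets** of a matroid whose elements are colored with $n$ colors.

Write $\lambda^S=\prod_{a\in S}\lambda_a$ and $x^T=\prod_{i\in T}x_i$.

**Theorem A.** *Let $\Delta$ be transversally matroidal, let $\lambda\in\mathbb R_{\ge0}^E$, and let $0\le v\le1$. Then*
$$G_{\lambda,v}(y,x_1,\dots,x_n)=\sum_S\lambda^S\,v^{\nu(S)}\,y^{|S|}\,x^{[n]\setminus\underline S}$$
*is Lorentzian. Consequently the coefficients of $U_\Delta(u,v)$, as a polynomial in $u$, are ultra log-concave of order $n$. In particular, (3) holds for $\Delta$, and (1), (2) and (3) hold for every delta-matroid.*

The order is the number of classes, however large the classes are. The bound $v\le1$ is sharp. For the feasible sets $\{1,2\}$ and $\{\bar1,\bar2\}$ we have $U_D=u^2+4u+2+2v$, which is not ultra log-concave of order $2$ when $v>1$.

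**Theorem B (equality).** *Let $\Delta$ be transversally matroidal, let $1\le k\le n-1$, and suppose $a_k>0$. Equality holds in (3) if and only if both of the following hold:*

1. *all classes contain the same number of non-loops;*
2. *every partial transversal consisting of $k+1$ non-loops is independent.*

*In particular, a delta-matroid attains equality in (3) at $k$ if and only if it has a unique feasible set or all admissible sets of size $k+1$ are independent.*

For singleton classes this is the known equality case of the strong Mason inequality [MNY, CP].

**Theorem C (characterization).** *Let $\mathcal F$ be a nonempty family of admissible $n$-subsets of $[n,\bar n]$, and let $\Delta$ consist of all subsets of its members. Then $\mathcal F$ is a delta-matroid if and only if $\sum_{S\in\Delta}\lambda^Sy^{|S|}x^{[n]\setminus\underline S}$ is Lorentzian for every $\lambda\ge0$.*

Let $\mathcal N$ be the linear operator that divides the monomial with exponent vector $\alpha$ by $\alpha!$. A polynomial $f$ is *denormalized Lorentzian* if $\mathcal N(f)$ is Lorentzian.

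**Theorem D.** *For every transversally matroidal $\Delta$, the polynomial*
$$P_\Delta=\sum_S(y+w)^{r(S)}(y-z)^{\nu(S)}\prod_{i\notin\underline S}\bigl(x_i+|E_i|\,z\bigr)$$
*is denormalized Lorentzian. In particular, for every delta-matroid $D$, so is*
$$(y+w)^n\,U_D\!\left(\frac{2z+x}{y+w},\frac{y-z}{y+w}\right).$$

The last expression is the second of two polynomials shown in [EFLS, Theorem B] to be denormalized Lorentzian when $D$ has an enveloping matroid. Conjecture 1.5 of [EFLS] asks to remove that hypothesis. We do not settle that conjecture for its first polynomial. We also make no claim about the degree $2n$ multivariate polynomial used in [Lar], which differs from ours.

The idea of the proofs is to attach the variable $x_i$ to the *absence* of class $i$. The coefficient of $x_i$ then does not depend on which element of $E_i$ a transversal uses. This lets us average Lorentzian polynomials of the matroids $M_\tau$ one class at a time, without any matroid on all of $E$.

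## 2. Averaging over transversals

We count the zero polynomial as Lorentzian. In degree at most one, Lorentzian means having nonnegative coefficients. We use the following results of Brändén and Huh.

**(L1)** Lorentzian polynomials are closed under limits, nonnegative scalar multiples, nonnegative linear substitutions, and derivatives $\partial_p$ in nonnegative directions $p$ [BH, Theorem 2.10 and Corollary 2.11].

**(L2)** A homogeneous polynomial $f$ of degree $d\ge2$ with nonnegative coefficients is Lorentzian if and only if the quadratic form $\partial_{p_1}\cdots\partial_{p_{d-2}}f$ has at most one positive eigenvalue for all strictly positive vectors $p_1,\dots,p_{d-2}$.

Necessity follows from (L1). Conversely, by continuity, the condition implies that every nonzero $\partial^\alpha f$ of degree at least two has a Hessian with exactly one positive eigenvalue at each positive point. Such an $f$ is Lorentzian by [BH, Proposition 2.33 and Theorem 2.30].

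**(L3)** The polynomial $\sum_k c_ky^kx^{d-k}$ is Lorentzian if and only if $(c_k)$ is nonnegative, has no internal zeros, and is ultra log-concave of order $d$ [BH, Example 2.26].

**(L4)** The support of a Lorentzian polynomial is M-convex [BH, Theorem 2.25]. That is, if $\alpha,\beta$ lie in the support and $\alpha_i>\beta_i$, then there is $j$ with $\alpha_j<\beta_j$ such that $\alpha-e_i+e_j$ and $\beta+e_i-e_j$ lie in the support.

**(L5)** For a matroid $M$ on $[n]$ and $0<q\le1$, the polynomial $\sum_{A\subseteq[n]}q^{-r_M(A)}y^{n-|A|}x^A$ is Lorentzian [BH, Theorem 4.10].

**Lemma 2.1.** *Let $Q$ be a real symmetric bilinear form with at most one positive eigenvalue. Suppose that $Q(e,e)\ge0$ and $Q(e,\cdot)\ne0$. If $Q(e,\xi)=0$, then $Q(\xi,\xi)\le0$. If also $Q(\xi,\xi)=0$, then $Q(\xi,\cdot)$ is a scalar multiple of $Q(e,\cdot)$.*

*Proof.* Suppose $Q(\xi,\xi)>0$. Then $Q$ is negative semidefinite on $\xi^\perp$, which contains $e$. Hence $Q(e,e)=0$, and by Cauchy–Schwarz $e$ is orthogonal to all of $\xi^\perp$. It is also orthogonal to $\xi$, so $Q(e,\cdot)=0$, a contradiction.

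Thus $Q$ is negative semidefinite on $e^\perp$. If $Q(\xi,\xi)=0$, Cauchy–Schwarz shows that $Q(\xi,\cdot)$ vanishes on $e^\perp=\ker Q(e,\cdot)$. ∎

The next lemma is Wang's convexity property of Lorentzian proper position [Wang, §1.1]. It is closely related to the lemma on sums of log-concave polynomials in [ALOV]. We include a proof.

**Lemma 2.2.** *Let $g\neq0$ and $f_1,\dots,f_m$ be polynomials not involving the variable $x$. If every $f_j+xg$ is Lorentzian, then so is every convex combination of these polynomials.*

*Proof.* They all have degree $d=\deg g+1$, and we may assume $d\ge2$. Fix strictly positive vectors $p_1,\dots,p_{d-2}$ and put $\mathcal D=\partial_{p_1}\cdots\partial_{p_{d-2}}$. Let $Q_j$ be the Hessian of $\mathcal D(f_j+xg)$, and let $e$ be the coordinate vector of $x$. Then
$$Q_j(e,\cdot)=\partial_x\mathcal D(f_j+xg)=\mathcal Dg.$$
This linear form does not depend on $j$. It is nonzero, because $g$ is nonzero with nonnegative coefficients and the $p_i$ are strictly positive. It does not involve $x$, so $Q_j(e,e)=0$.

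By Lemma 2.1, all the $Q_j$ are negative semidefinite on the same hyperplane $\ker\mathcal Dg$. So is any convex combination of them, which therefore has at most one positive eigenvalue. Now apply (L2). ∎

**Proposition 2.3.** *For each partial transversal $S$, let $p_S$ be a polynomial in variables other than $x_1,\dots,x_n$, with $p_\emptyset=1$. Put*
$$F_\lambda=\sum_S\lambda^Sp_S\,x^{[n]\setminus\underline S}.$$
*If $F_\lambda$ is Lorentzian whenever $\lambda$ is the indicator vector $\mathbf 1_\tau$ of a transversal, then $F_\lambda$ is Lorentzian for every $\lambda\in\mathbb R^E_{\ge0}$.*

*Proof.* Call $\lambda\ge0$ *normalized* if its entries sum to $1$ on each class. We first treat normalized $\lambda$, by induction on the number of classes on which $\lambda$ has more than one nonzero entry. If there are none, then $\lambda=\mathbf 1_\tau$ for some $\tau$.

Otherwise let $E_i$ be such a class. For $a\in E_i$, let $\lambda_{(a)}$ agree with $\lambda$ outside $E_i$ and with the indicator vector of $a$ on $E_i$. By induction $F_{\lambda_{(a)}}$ is Lorentzian. We can write $F_{\lambda_{(a)}}=f_a+x_ig$, where $f_a$ does not involve $x_i$ and
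$$g=\sum_{S\cap E_i=\emptyset}\lambda^Sp_S\,x^{[n]\setminus(\underline S\cup\{i\})}.$$
The polynomial $g$ does not depend on $a$. It is nonzero because of the term $S=\emptyset$. By Lemma 2.2, $F_\lambda=\sum_{a\in E_i}\lambda_aF_{\lambda_{(a)}}$ is Lorentzian.

Now let $\lambda$ be strictly positive. Put $s_i=\sum_{a\in E_i}\lambda_a$, and $\mu_a=\lambda_a/s_i$ for $a\in E_i$. Then $\mu$ is normalized and
$$F_\lambda(x_1,\dots,x_n)=s_1\cdots s_n\,F_\mu(x_1/s_1,\dots,x_n/s_n).\tag{4}$$
So $F_\lambda$ is Lorentzian by (L1). The case $\lambda\ge0$ follows by taking limits. ∎

## 3. Proofs of Theorems A and C

**Proof of Theorem A.** Fix a transversal $\tau$ and identify it with $[n]$. Let $r^*$ be the rank function of the dual matroid $M_\tau^*$. From $r^*(A)=|A|-r(\tau)+r(\tau\setminus A)$ we get
$$\nu(\tau\setminus A)=r^*(\tau)-r^*(A).$$
Hence, for $0<v\le1$,
$$G_{\mathbf 1_\tau,v}=v^{r^*(\tau)}\sum_{A\subseteq[n]}v^{-r^*(A)}\,y^{n-|A|}x^A.$$
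This is Lorentzian by (L5) applied to $M_\tau^*$. Letting $v\to0$ gives the same conclusion for $v=0$.

Proposition 2.3, with $p_S=v^{\nu(S)}y^{|S|}$, now shows that $G_{\lambda,v}$ is Lorentzian for all $\lambda\ge0$.

Take all $\lambda_a=1$ and set all $x_i=x$. By (L1) and (L3), the numbers $\sum_{|S|=k}v^{\nu(S)}$ are ultra log-concave of order $n$. They are the coefficients of $u^{n-k}$ in $U_\Delta(u,v)$. For $v=0$ they are the $a_k$. ∎

**Proof of Theorem C.** One direction is Theorem A with $v=0$. For the converse, fix a transversal $\tau$ and take $\lambda=\mathbf 1_\tau$.

Let $I,J\in\Delta$ be subsets of $\tau$ with $|I|<|J|$. Apply (L4) in the coordinate $y$, with $\alpha$ the exponent of the term for $J$ and $\beta$ that of the term for $I$. It gives an element $c\in J\setminus I$ with $I\cup\{c\}\in\Delta$. So $\Delta$ is transversally matroidal.

Now let $B,B'\in\mathcal F$ and $a\in B'\setminus B$, and put $\tau=B\triangle\{a,\bar a\}$. If $\tau\in\mathcal F$, take $b=a$.

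Otherwise $\tau$ is dependent and $\tau\setminus\{a\}$ is independent, so $M_\tau$ has a unique circuit $C$. Since $B'$ is independent, there is an element $\bar b\in C\setminus B'$. Then $\bar b\ne a$, so $\bar b\in B$ and $b\in B'\setminus B$. The set $\tau\setminus\{\bar b\}$ is independent, so it lies in a member of $\mathcal F$. That member is not $\tau$, so it is $B\triangle\{a,\bar a,b,\bar b\}$. ∎

## 4. Proof of Theorem B

Suppose conditions 1 and 2 hold, with $\rho$ non-loops in each class. Then $a_j=\binom nj\rho^j$ for $j\le k+1$, so equality holds in (3).

Conversely, suppose equality holds and $a_k>0$. Put $m=k+1$.

For $J\subseteq[n]$, the independent sets $S$ with $\underline S\subseteq J$ form a transversally matroidal family $\Delta_J$ on the classes indexed by $J$. Let $c(T)$ be the number of independent sets with $\underline S=T$. By Theorem A,
$$H_J=\sum_{T\subseteq J}c(T)\,y^{|T|}x^{J\setminus T}$$
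is Lorentzian. We abbreviate $J\setminus\{i\}$ to $J-i$. Note that $\partial_{x_i}H_J=H_{J-i}$.

Let $\gamma_j(J)$ be the average of $c(T)$ over the $j$-subsets $T$ of $J$. Thus $\gamma_j([n])=a_j/\binom nj$. Put $\rho=\gamma_k([n])/\gamma_{k-1}([n])>0$. Call a set $J$ with $|J|\ge m$ *tight* if
$$\gamma_{k+1}(J)=\rho\,\gamma_k(J)=\rho^2\gamma_{k-1}(J)>0.$$
By hypothesis $[n]$ is tight.

### Step 1: every $m$-subset of $[n]$ is tight

For $|T|=m$, put
$$q_T=\frac2{m!}\partial_y^{m-2}H_T=c(T)y^2+\frac2m\,y\sum_{i\in T}c(T-i)x_i+\frac{2}{m(m-1)}\sum_{\substack{i,j\in T\\ i<j}}c(T-i-j)x_ix_j.\tag{5}$$
For $|J|\ge m$, let $q_J$ be the average of $q_T$ over the $m$-subsets of $J$. It is a positive multiple of $\partial_y^{m-2}\bigl(\sum_{i\in J}\partial_{x_i}\bigr)^{|J|-m}H_J$, so it has at most one positive eigenvalue. Let $Q_J$ be the symmetric bilinear form with $Q_J(\xi,\xi)=q_J(\xi)$. Write $e_y$ and $e_i$ for the coordinate vectors of $y$ and $x_i$.

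Let $J$ be tight. Then
$$q_J(y,x,\dots,x)=\gamma_{k+1}(J)y^2+2\gamma_k(J)xy+\gamma_{k-1}(J)x^2=\gamma_{k-1}(J)(\rho y+x)^2.$$
So $Q_J(e_y,e_y)>0$, and $\xi=(-1,\rho,\dots,\rho)$ satisfies $Q_J(e_y,\xi)=Q_J(\xi,\xi)=0$. By Lemma 2.1, $Q_J(\xi,\cdot)$ is a multiple of $Q_J(e_y,\cdot)$. Evaluating at $e_y$ shows that the multiple is zero. Hence
$$(-1,\rho,\dots,\rho)\in\ker Q_J.\tag{6}$$
By (5), for each $i\in J$,
$$0=|J|\,Q_J(\xi,e_i)=-\gamma_k(J-i)+\rho\,\gamma_{k-1}(J-i).$$

Suppose $|J|>m$. Since $\Delta_J$ has an independent set of size $k+1$, we have $\gamma_k(J-i)>0$. Theorem A for $\Delta_{J-i}$ gives
$$\gamma_{k+1}(J-i)\le\frac{\gamma_k(J-i)^2}{\gamma_{k-1}(J-i)}=\rho\,\gamma_k(J-i).$$
Averaging over $i\in J$ gives $\gamma_{k+1}(J)\le\rho\gamma_k(J)$, which is an equality. So each of the averaged inequalities is an equality, and every $J-i$ is tight. By downward induction, every $m$-subset is tight.

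### Step 2: kernel vectors persist when elements are removed

Fix an $m$-subset $T$. From now on we work in $\Delta_T$, and transversals are transversals of the classes indexed by $T$. Since $T$ is tight, an independent transversal exists.

For a normalized weight $\lambda$ on these classes, let $Q_\lambda$ be the bilinear form of $\frac2{m!}\partial_y^{m-2}G_{\lambda,0}$. It is given by (5) with weighted counts. By Theorem A it has at most one positive eigenvalue.

**Claim.** *Let $\lambda,\mu$ be normalized weights that agree outside $E_i$. Suppose $\operatorname{supp}\mu\subseteq\operatorname{supp}\lambda$ and $\operatorname{supp}\lambda$ contains an independent transversal. If $\xi\in\ker Q_\lambda$, then $\xi-\theta e_i\in\ker Q_\mu$ for some $\theta\in\mathbb R$.*

To prove this, write $\lambda=\varepsilon\mu+(1-\varepsilon)\mu'$ with $0<\varepsilon<1$ and $\mu'$ normalized. This is possible for small $\varepsilon$. The three weights agree outside $E_i$, so
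$$Q_\lambda=\varepsilon Q_\mu+(1-\varepsilon)Q_{\mu'}.$$
Pairing with $e_i$ gives the same linear form $\ell$ for all three bilinear forms. We have $\ell(e_i)=0$. We also have $\ell(e_y)>0$, because $\operatorname{supp}\lambda$ contains an independent transversal.

Since $\ell(\xi)=0$, Lemma 2.1 gives $Q_\mu(\xi,\xi)\le0$ and $Q_{\mu'}(\xi,\xi)\le0$. As $Q_\lambda(\xi,\xi)=0$, both vanish. By Lemma 2.1 again, $Q_\mu(\xi,\cdot)=\theta\ell$ for some $\theta$. This proves the Claim.

### Step 3: every transversal of non-loops is independent

Let $B$ be an independent transversal. Let $B'$ be obtained from $B$ by replacing its element in a class $E_h$ by a non-loop of $E_h$. Suppose, for a contradiction, that $B'$ is dependent. Then $M_{B'}$ has a unique circuit $C$. Put $K=\underline C$. We have $h\in K$, and $|K|\ge2$ because the new element is not a loop.

By (6) and the rescaling (4), the form of the uniform normalized weight has a kernel vector with $y$-coordinate $-1$. Change this weight, one class at a time, into $\lambda=\frac12(\mathbf 1_B+\mathbf 1_{B'})$. Every support along the way contains $B$. By the Claim, $Q_\lambda$ has a kernel vector with $y$-coordinate $-1$.

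Apply the Claim in class $h$, once with $\mu=\mathbf 1_B$ and once with $\mu=\mathbf 1_{B'}$. We obtain $\zeta\in\ker Q_{\mathbf 1_B}$ and $\eta\in\ker Q_{\mathbf 1_{B'}}$ with
$$\zeta_y=\eta_y=-1,\qquad \zeta_j=\eta_j\quad\text{for all }j\in T-h.\tag{7}$$

For $B$, the quadratic form is a positive multiple of $\sum_{i<j}(x_i+y)(x_j+y)$. The second elementary symmetric polynomial in $m\ge2$ variables is nondegenerate. Hence $\zeta_j=1$ for all $j\in T$.

For $B'$, the counts in (5) are
$$c(T)=0,\qquad c(T-i)=\mathbf 1[i\in K],\qquad c(T-i-j)=\mathbf 1[\{i,j\}\cap K\ne\emptyset].$$
Pairing $\eta$ with $e_y$ gives $\sum_{i\in K}\eta_i=0$. Pairing it with $e_i$ for $i\in K$ gives
$$\eta_i=(m-1)\eta_y+\sum_{j\in T}\eta_j,$$
which does not depend on $i$. So $\eta_i=0$ for all $i\in K$. For $j\in K-h$ this contradicts (7).

Therefore $B'$ is independent. Repeating such replacements shows that every transversal of non-loops is independent. Since $T$ was arbitrary, condition 2 holds.

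### Step 4: the classes have equally many non-loops

Let $n_i\ge1$ be the number of non-loops in $E_i$. By Step 3, $H_T=\prod_{i\in T}(x_i+n_iy)$. So $q_T$ is a positive multiple of $\sum_{i<j}(x_i/n_i+y)(x_j/n_j+y)$. By nondegeneracy and (6), $n_i=\rho$ for all $i\in T$. Since $T$ was arbitrary, condition 1 holds.

Finally, in a delta-matroid every $a_k$ is positive and every class has one or two non-loops. All classes have exactly one if and only if there is a unique feasible set, and condition 2 then holds automatically. If all classes have two, condition 2 says that all admissible $(k+1)$-sets are independent. This gives the last assertion of the theorem. ∎

## 5. Proof of Theorem D

For a matroid $M$ on $[n]$, regarded as a family with singleton classes, the polynomial in Theorem D is
$$P_M=\sum_{S\subseteq[n]}(y+w)^{r(S)}(y-z)^{\nu(S)}\prod_{i\notin S}(x_i+z).$$

**Lemma 5.1.** *$P_M$ is denormalized Lorentzian.*

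With all $x_i$ equal, this is a theorem of Eur, Huh and Larson [EHL, Theorem 1.12], applied to $M^*$. We need the multivariate form. We claim no novelty for it, but derive it from [BEST] in §5.2.

### 5.1 Deduction of Theorem D

For a partial transversal $A$, put
$$R_A(y,z,w)=\sum_{S\subseteq A}z^{|A\setminus S|}(y+w)^{r(S)}(y-z)^{\nu(S)}.$$
Expanding the products in the definitions gives
$$P_{M_\tau}=\sum_{A\subseteq\tau}R_A\,x^{[n]\setminus\underline A},\qquad P_\Delta=\sum_AR_A\,x^{[n]\setminus\underline A}.$$
The monomials in the $x_i$ are squarefree, so $\mathcal N$ acts on these sums by replacing $R_A$ with $\mathcal N(R_A)$. By Lemma 5.1, Proposition 2.3 applies with $p_A=\mathcal N(R_A)$. Hence $\mathcal N(P_\Delta)$ is Lorentzian.

Identifying two variables preserves the denormalized Lorentzian property [BLP, Lemma 4.8]. For a delta-matroid, setting all $x_i=x$ gives the second polynomial in Theorem D. ∎

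### 5.2 Proof of Lemma 5.1

**The result we use.** Let $F$ be a finite set with $0\notin F$. Take coordinates $t_i$ on $\mathbb R^F$, and set $t_0=0$ and $t_i^+=\max(t_i,0)$. Each ordering $\sigma$ of $F\cup\{0\}$ defines a chamber $t_{\sigma_1}>t_{\sigma_2}>\cdots$.

Let $f$ be a continuous function given by a polynomial $f_\sigma$ on each chamber. By the localization formula on the permutohedral variety,
$$\sum_\sigma\frac{f_\sigma}{\prod_j(t_{\sigma_j}-t_{\sigma_{j+1}})}\tag{8}$$
is a polynomial. Its constant term, written $\int_Ff$, is the degree of the Chow class represented by $f$. We apply $\int_F$ coefficientwise to power series in auxiliary variables.

For a matroid $N$ on $F\cup\{0\}$, let $B_N(t)$ be a basis of maximum $t$-weight, and put
$$c_N(w)=\prod_{i\in B_N(t)}(1+wt_i).$$
In the notation of [BEST], $c_N(w)$ represents the Chern polynomial $c(\mathcal S_N^\vee,w)$, and $c_N(-z)^{-1}$ represents $c(\mathcal Q_N,z)$. By [BEST, Theorem 9.13], for any matroids $N_1,\dots,N_a,N'_1,\dots,N'_b$ on $F\cup\{0\}$,
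$$\int_F\ \prod_{i=1}^ac_{N_i}(w_i)\prod_{j=1}^bc_{N'_j}(-z_j)^{-1}\quad\text{is denormalized Lorentzian.}\tag{9}$$

**Inserting one element.** The following computation is modeled on the deletion–contraction argument of [BEST]. Fix $e\in F$ and an ordering $\pi=(\pi_1,\dots,\pi_m)$ of $(F-e)\cup\{0\}$. For $0\le p\le m$, let $f_p$ be the expression for $f$ on the chamber obtained by inserting $e$ after the first $p$ entries of $\pi$.

Put $d_p=1/(t_e-t_{\pi_p})$ for $1\le p\le m$, and $d_0=d_{m+1}=0$. By partial fractions, these $m+1$ chambers contribute to (8) the quantity
$$\sum_{p=0}^m(d_{p+1}-d_p)f_p,\tag{10}$$
divided by $\prod_j(t_{\pi_j}-t_{\pi_{j+1}})$.

Let $\pi_l=0$. For the function $t_e^+f$, expression (10) becomes $t_e\sum_{p<l}(d_{p+1}-d_p)f_p$. Only $d_l=1/t_e$ has a pole along $t_e=0$, so the value at $t_e=0$ is $f_{l-1}|_{t_e=0}$. Hence
$$\int_Ft_e^+f=\int_{F-e}f|_{t_e=0}.\tag{11}$$

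**A denormalized Lorentzian integral.** Put
$$T_i=\frac{1+wt_i}{1-zt_i},\qquad Y_i=\frac1{1-yt_i},$$
so that $T_0=Y_0=1$. Let $B_M^+(t)$ be a maximum-weight basis of the restriction of $M$ to $\{i:t_i>0\}$. Define
$$\Phi_M=\frac1{1-y\max(0,t_1,\dots,t_n)}\prod_{i\in B_M^+(t)}T_i\ \prod_{i=1}^n(1+x_it_i^+).$$

Form $\widetilde M$ from $M$ by adding a loop $0$ and a parallel copy $i'$ of each $i$, where the copy of a loop is a loop. Let $F=\{1,\dots,n,1',\dots,n'\}$.

The rank-one matroid with non-loops $e$ and $0$ has $c_N(x_e)=1+x_et_e^+$. The loopless rank-one matroid has $c_N(-y)=1-y\max_{i\in F\cup\{0\}}t_i$. So (9) shows that
$$\int_F\frac{c_{\widetilde M}(w)}{c_{\widetilde M}(-z)}\cdot\frac{\prod_{e\in F}(1+x_et_e^+)}{1-y\max_{i\in F\cup\{0\}}t_i}$$
is denormalized Lorentzian. By (L1), so is its coefficient of $x_{1'}\cdots x_{n'}$.

By (11), this coefficient is computed by restricting to $t_{1'}=\dots=t_{n'}=0$. There, a maximum-weight basis of $\widetilde M$ consists of $B_M^+(t)$ and elements of weight zero. Therefore $\int_{[n]}\Phi_M$ is denormalized Lorentzian.

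**Evaluation.** It remains to show that $\int\Phi_M=P_M$. Both sides equal $1$ for the empty matroid. From its definition,
$$P_M=\begin{cases}(y+w)P_{M/e}+(x_e+z)P_{M\setminus e}&\text{if $e$ is not a loop,}\\ (x_e+y)P_{M\setminus e}&\text{if $e$ is a loop.}\end{cases}\tag{12}$$
We check that $\int\Phi_M$ satisfies the same recursion.

Write $\Phi_M=(1+x_et_e^+)f$. Since $f|_{t_e=0}=\Phi_{M\setminus e}$, formula (11) gives
$$\int\Phi_M=\int f+x_e\int\Phi_{M\setminus e}.$$
To compute $\int f$, fix $\pi$ as above.

Suppose first that $e$ is not a loop. Let $k$ be the least index such that $\pi_k=0$ or $e$ lies in the closure of $\{\pi_1,\dots,\pi_k\}$. Let $\phi$ be the expression for $\Phi_{M/e}$ on the chamber of $\pi$. By the greedy algorithm, $\Phi_{M\setminus e}$ equals $\phi T_{\pi_k}$ on that chamber, and
$$f_0=\phi\,T_e\,Y_e/Y_{\pi_1},\qquad f_p=\phi\,T_e\ \ (1\le p<k),\qquad f_p=\phi\,T_{\pi_k}\ \ (p\ge k).$$
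The sum (10) telescopes to
$$\phi\left[T_e\Bigl(\frac{Y_e}{Y_{\pi_1}}-1\Bigr)d_1+(T_e-T_{\pi_k})d_k\right]=\phi\left[yT_eY_e+\frac{w+z}{(1-zt_e)(1-zt_{\pi_k})}\right].$$
At $t_e=0$ this equals $\phi\,(y+w+zT_{\pi_k})$. Summing over $\pi$ gives
$$\int f=(y+w)\int\Phi_{M/e}+z\int\Phi_{M\setminus e}.$$

Suppose now that $e$ is a loop, and let $\psi$ be the expression for $\Phi_{M\setminus e}$ on the chamber of $\pi$. Then $f_0=\psi Y_e/Y_{\pi_1}$, and $f_p=\psi$ for $p\ge1$. The sum (10) is $yY_e\psi$, so $\int f=y\int\Phi_{M\setminus e}$.

In both cases $\int\Phi_M$ satisfies (12). This proves Lemma 5.1. ∎
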